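\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\cc}{\mathcal{C}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Short Proof of the Improved Spectral Bound\\ for Quasi-Cyclic Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The improved spectral bound of Luo, Ezerman, Ling, and \"Ozkaya combines several defining set bounds into one estimate for the minimum distance of a quasi-cyclic code. We prove it in a few lines, directly from the definitions, by counting the nonzero rows of a codeword. The proof needs no parity-check matrix, Kronecker product, induction, or case analysis. The same count gives a closed form for the best estimate available from a given family of defining set bounds. It also shows that, for a code of index $\ell$, a list of $\ell$ such bounds always attains this estimate.
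\end{abstract}

\section{Introduction}\label{sec:intro}

Quasi-cyclic codes retain much of the algebra of cyclic codes and include many of the best linear codes known. Their minimum distances are harder to estimate. The classical bound of Jensen \cite{Jensen} relies on a decomposition into concatenated codes.

A second approach imitates the use of zeros for cyclic codes. Semenov and Trifonov in \cite{ST} attached eigenvalues and eigencodes to a generator polynomial matrix and obtained an analogue of the BCH bound. Zeh and Ling in \cite{ZL} did the same for the Hartmann-Tzeng (HT) bound, and Ezerman {\it et al.} in \cite{ELLOT} treated an arbitrary defining set bound. Luo, Ezerman, Ling, and \"Ozkaya then showed in \cite[Theorem 3]{LELO} that any number of defining set bounds can be used at once. Their proof passes to a supercode defined by Kronecker products and sorts its codewords into four cases. \"Ozkaya in \cite{Ozkaya} later carried the bound over to quasi-twisted codes.

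Estimates of the same shape are older. They hold for the generalized tensor product codes of Imai and Fujiya \cite{IF}; see Huang, Yaakobi, and Siegel \cite[Theorem 4]{HYS}. The underlying principle, which multiplies the number of nonzero blocks by the least weight of such a block, is familiar from product codes and from the generalized concatenated codes of Blokh and Zyablov \cite{BZ}.

\smallskip
\noindent\textbf{Our Contributions}

\begin{enumerate}
\item We give a short, self-contained proof of \cite[Theorem 3]{LELO}, stated below as Theorem \ref{main}. It rests on one observation: a codeword with $b$ nonzero rows has all of its rows in every eigencode whose defining set bound exceeds $b$.
\item In \cite{LELO}, the bound is optimized by searching through lists of defining set bounds. Corollary \ref{closed} uses the same observation to replace the search by a formula, and shows that lists longer than the index give no gain.
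\end{enumerate}

\smallskip
\noindent\textbf{Organization}

Section \ref{S2} contains the definitions. The proof and its consequences are in Section \ref{S3}. Section \ref{S4} compares the argument with earlier ones, and Section \ref{S5} concludes.

\section{Preliminaries}\label{S2}

We write $[m]=\{1,\ldots,m\}$ and denote by $d(\cc)$ the minimum Hamming distance of a linear code $\cc$, with $d(\{\mathbf 0\})=\infty$. An intersection of no subspaces is the whole space. Fix a prime power $q$ and an integer $n>1$ coprime to $q$. Let $\F$ be the splitting field of $x^n-1$ over $\F_q$, and let $\Delta\subseteq\F$ be its set of roots.

\subsection{Cyclic Codes}

The \emph{zero set} of a cyclic code of length $n$ consists of the roots in $\Delta$ of its generator polynomial. The following notion is taken from \cite[Section II-A]{ELLOT}.

\begin{defn}\label{def1}
Let $\mathfrak C$ be a cyclic code with zero set $Z$. A \emph{defining set bound} of $\mathfrak C$ is a pair $(L,d_L)$, where $L\subseteq Z$ and $d_L$ is a positive integer or $\infty$, such that every nonzero polynomial in $\F[x]$ of degree less than $n$ that vanishes on $L$ has at least $d_L$ nonzero coefficients.
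\end{defn}

Equivalently, the cyclic code over $\F$ with zero set $L$ has minimum distance at least $d_L$. The BCH, HT, and Roos bounds all supply such pairs. The wording of \cite[Definition 1]{LELO} displays only the consequence $d(\mathfrak C)\geq d_L$, but the proof given there uses the property in Definition \ref{def1}. Example \ref{ex:def} shows that the consequence alone would not suffice.

\subsection{Quasi-Cyclic Codes and Their Eigencodes}

A \emph{quasi-cyclic code} $\cc$ of index $\ell$ and length $\ell n$ is a linear space of $n\times\ell$ arrays over $\F_q$ that is closed under the cyclic shift of rows. We identify the array whose \emph{rows} are $\mathbf c_0,\ldots,\mathbf c_{n-1}\in\F_q^\ell$ with
\[
\mathbf c(x)=\mathbf c_0+\mathbf c_1x+\cdots+\mathbf c_{n-1}x^{n-1}.
\]
A \emph{generator polynomial matrix} of $\cc$ is a matrix $\mathbf G(x)$ over $\F_q[x]$ such that the codewords are the vectors
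\begin{equation}\label{gen}
\mathbf c(x)\equiv\mathbf a(x)\,\mathbf G(x)\pmod{x^n-1},
\end{equation}
where $\mathbf a(x)$ runs over the row vectors with entries in $\F_q[x]$. As usual, we take $\mathbf G(x)$ to be $\ell\times\ell$ and upper triangular, with diagonal entries dividing $x^n-1$ \cite{LF}. The roots of $\det\mathbf G(x)$ then form a set $E\subseteq\Delta$, whose elements are the \emph{eigenvalues} of $\cc$. For $L\subseteq E$, the \emph{common eigenspace} and the \emph{eigencode} of $L$ are
\begin{align*}
V_L&=\{\mathbf u\in\F^\ell:\mathbf G(\beta)\,\mathbf u^\top=\mathbf 0^\top\text{ for all }\beta\in L\},\\
\Cc_L&=\{\mathbf v\in\F_q^\ell:\mathbf v\,\mathbf u^\top=0\text{ for all }\mathbf u\in V_L\}.
\end{align*}

\section{The Improved Spectral Bound}\label{S3}

\begin{thm}[{\cite[Theorem 3]{LELO}}]\label{main}
Let $\cc$ be a quasi-cyclic code of index $\ell$ with eigenvalue set $E$, and let $\mathfrak C$ be the cyclic code of length $n$ over $\F_q$ with zero set $E$. Take any defining set bounds $(L_1,d_{L_1}),\ldots,(L_s,d_{L_s})$ of $\mathfrak C$, and write $\Cc_i=\Cc_{L_i}$. Then
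\begin{equation}\label{bound}
d(\cc)\geq\min\left\{d_{L_1},\ d_{L_2}\,d(\Cc_1),\ \ldots,\ d_{L_s}\,d\Bigl(\bigcap_{i=1}^{s-1}\Cc_i\Bigr),\ d\Bigl(\bigcap_{i=1}^{s}\Cc_i\Bigr)\right\}.
\end{equation}
\end{thm}

If we set $d_{L_{s+1}}=1$, then the $j$th term in \eqref{bound} is $d_{L_j}\,d\bigl(\bigcap_{i<j}\Cc_i\bigr)$ for every $j\in[s+1]$.

\begin{proof}
Let $\mathbf c(x)$ be a codeword with exactly $b\geq1$ nonzero rows. For $i\in[s]$ and $\mathbf u\in V_{L_i}$, the polynomial
\[
\mathbf c(x)\,\mathbf u^\top=\sum_{t=0}^{n-1}(\mathbf c_t\mathbf u^\top)\,x^t
\]
has at most $b$ nonzero coefficients. It vanishes at every $\beta\in L_i$, because \eqref{gen} and $\beta^n=1$ give $\mathbf c(\beta)\mathbf u^\top=\mathbf a(\beta)\mathbf G(\beta)\mathbf u^\top=0$. If $d_{L_i}>b$, then by Definition \ref{def1} it is the zero polynomial for every such $\mathbf u$. Thus
\begin{equation}\label{key}
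d_{L_i}>b\quad\Longrightarrow\quad\text{every row $\mathbf c_t$ lies in $\Cc_i$.}
\end{equation}
Let $j\in[s+1]$ be the first index with $d_{L_j}\leq b$. By \eqref{key}, all $b$ nonzero rows lie in $\bigcap_{i<j}\Cc_i$. The weight of the codeword is therefore at least $b\,d\bigl(\bigcap_{i<j}\Cc_i\bigr)\geq d_{L_j}\,d\bigl(\bigcap_{i<j}\Cc_i\bigr)$.
\end{proof}

\begin{remark}\label{rem:general}
The statement in \cite{LELO} also assumes $E\neq\emptyset$ and $d_{L_1}\geq\cdots\geq d_{L_s}$. Neither assumption is needed above. Nor does the proof use the shape of $\mathbf G(x)$ or the condition $\gcd(n,q)=1$. All it uses about the modulus in \eqref{gen} is that it has degree $n$ and vanishes on each $L_i$. Hence it applies unchanged to any such modulus, with $\F$ its splitting field. The modulus $x^n-\lambda$ gives \eqref{bound} for quasi-twisted codes, the setting of \cite{Ozkaya}.
\end{remark}

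\begin{example}\label{ex:def}
The theorem fails if Definition \ref{def1} is weakened to $d(\mathfrak C)\geq d_L$, or if only polynomials over $\F_q$ are tested. Let $q=2$, $n=3$, $\F=\F_4=\F_2(\omega)$, and
\[
\mathbf G(x)=\begin{pmatrix}1&x+1\\0&x^2+x+1\end{pmatrix}.
\]
Here $E=\{\omega,\omega^2\}$ and $\mathfrak C$ is the repetition code, which contains every binary word vanishing at $\omega$. Either weakening would admit the pair $(\{\omega\},3)$. The space $V_{\{\omega\}}$ is spanned by $(1,\omega)$, so its eigencode is zero, and \eqref{bound} would give $d(\cc)\geq3$. Yet the rows of $\mathbf G(x)$ add up to $(1,x^2)$, which has weight $2$. \hfill$\blacksquare$
\end{example}

We turn to the best choice of the list in Theorem \ref{main}. Fix a finite nonempty family $D$ of defining set bounds of $\mathfrak C$. Following \cite{LELO}, let $d_{Spec}(D,s)$ be the largest value of the right-hand side of \eqref{bound} over all lists of $s$ members of $D$, arranged by nonincreasing $d_L$ and with repetitions allowed. For each positive integer $b$, put
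\[
\Bb_b=\bigcap_{(L,d_L)\in D,\ d_L>b}\Cc_L,
\qquad\text{and let}\qquad
d^*=\min_{b\geq1}\ b\,d(\Bb_b).
\]

\begin{cor}\label{closed}
For every $s\geq1$, we have $d_{Spec}(D,s)\leq d^*\leq d(\cc)$. If $s\geq\ell$, then $d_{Spec}(D,s)=d^*$.
\end{cor}

\begin{proof}
By \eqref{key}, a codeword with $b\geq1$ nonzero rows has all of them in $\Bb_b$. Hence $d^*\leq d(\cc)$. Given a list and an integer $b\geq1$, let $j$ be the first index with $d_{L_j}\leq b$. Then $\Bb_b\subseteq\bigcap_{i<j}\Cc_i$, so $b\,d(\Bb_b)$ is at least the $j$th term in \eqref{bound}. This proves $d_{Spec}(D,s)\leq d^*$.

Now let $s\geq\ell$. Scan $D$ by nonincreasing $d_L$, and keep a pair exactly when its eigencode shrinks the intersection of the eigencodes kept so far. This intersection starts as $\F_q^\ell$, so the number $m$ of kept pairs is at most $\ell$. At every stage, it equals the intersection of all eigencodes scanned so far. Extend the kept list to length $s$ with copies of a pair in $D$ having the least $d_L$. We check that every term in \eqref{bound} is at least $d^*$.

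Let $j\leq m$. If $d_{L_j}=\infty$, the $j$th term is infinite. Otherwise put $b=d_{L_j}$. All pairs with $d_L>b$ were scanned before the $j$th kept pair, so $\bigcap_{i<j}\Cc_i\subseteq\Bb_b$ and the term is at least $b\,d(\Bb_b)$. For $j>m$, we have $\bigcap_{i<j}\Cc_i\subseteq\Bb_1$, so the term is at least $d(\Bb_1)$.
\end{proof}

\begin{example}
Consider the $[9,2,6]_2$ code of \cite[Example 1]{LELO}, with $n=\ell=3$ and
\[
\mathbf G(x)=\begin{pmatrix}x+1&x^2+1&x^2+x\\0&x^3+1&0\\0&0&x^3+1\end{pmatrix}.
\]
Let $D$ consist of $(\Delta,\infty)$ and the BCH pair $(\{1,\omega\},3)$. The matrix $\mathbf G(1)$ is zero, while the only nonzero rows of $\mathbf G(\omega)$ and $\mathbf G(\omega^2)$ are $(\omega^2,\omega,1)$ and $(\omega,\omega^2,1)$. Hence $V_\Delta$ is spanned by $(1,1,1)$, and $\Cc_\Delta$ is the even-weight code. The code $\Cc_{\{1,\omega\}}$ consists of the binary vectors proportional to $(\omega^2,\omega,1)$, so it is zero. Thus $\Bb_1=\Bb_2=\{\mathbf 0\}$ and $\Bb_b=\Cc_\Delta$ for $b\geq3$, which gives $d^*=3\cdot2=6$. \hfill$\blacksquare$
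\end{example}

\begin{example}
The threshold $\ell$ in Corollary \ref{closed} cannot be lowered. Let $n\geq\ell\geq2$ with $n\mid q-1$, and choose distinct $\beta_1,\ldots,\beta_\ell\in\Delta$. Let $\mathbf G(x)$ be diagonal with entries $x-\beta_i$, and let $D$ consist of the pairs $(\{\beta_i\},2)$. The eigencode of $\{\beta_i\}$ is defined by the vanishing of the $i$th coordinate. The list of all $\ell$ pairs gives the estimate $2$. A shorter list leaves a unit vector in the intersection of its eigencodes and gives only $1$. \hfill$\blacksquare$
\end{example}

\section{Comparison with Earlier Proofs}\label{S4}

The proof in \cite{LELO} starts from the parity-check matrix of \cite{ST}. It chooses a basis of each $V_{L_i}$ and stacks $s$ Kronecker products to define a supercode of $\cc$. A codeword of the supercode is then classified by the set of indices $i$ for which $\Cc_i$ contains all of its rows. Four cases are treated, according to the size of this set, and a last step compares the resulting estimates with the terms in \eqref{bound}.

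The treatment in \cite{Ozkaya} also sets up this parity-check matrix. It adds a lemma on independent columns of stacked matrices and of Kronecker products \cite[Lemma 3.1]{Ozkaya}, and uses it to reprove the case $s=1$. Our comparison with \cite{Ozkaya} covers only this preparatory part, not its argument for general $s$. The proof of Theorem \ref{main} handles every $s$ without any of this preparation.

The usual argument for generalized tensor product codes \cite{IF,HYS} is the closest in spirit. It goes through the levels of a parity-check matrix and distinguishes cases by the first level with a nonzero block syndrome. To apply it here, one would first express the eigenvalue conditions in that form.

We claim no novelty for pairing a codeword with an eigenvector, which underlies \cite{ST,ZL,LELO}, or for the final product estimate. The simplification comes from two choices. First, the vanishing of $\mathbf c(x)\mathbf u^\top$ on $L_i$ is read directly from \eqref{gen}, which removes the bases, the parity-check matrix, and the supercode. Second, the index $j$ is determined by the single integer $b$. We never need to know exactly which eigencodes contain the rows, and this removes the cases.

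\section{Concluding Remarks}\label{S5}

The improved spectral bound follows from the implication \eqref{key}, which also determines its optimal value. Once the eigencodes of a family $D$ are known, the search through $|D|^s$ lists can be replaced by one sorted pass through $D$ and at most $\ell$ minimum distance computations for codes of length $\ell$.

The concluding section of \cite{LELO} suggests that the estimates may improve with more terms and more defining set bounds. Corollary \ref{closed} settles the first possibility: for a fixed family, nothing is gained beyond $s=\ell$. In particular, the experiments in \cite[Table I]{LELO} have $\ell\leq4$, so they cannot be improved by taking $s>4$ unless the family is enlarged.

\end{document}
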